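# Strategy Synthesis for Multidimensional Energy and Mean-Payoff Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reactive controller typically faces two kinds of quantitative requirements. It must never exhaust its resources (energy objectives), and it must perform well in the long run (mean-payoff objectives). Games with many objectives of one kind are well understood. Their combination had been solved only for one objective of each kind and an unspecified initial credit. We solve games whose objective is an arbitrary conjunction of energy, mean-payoff and parity conditions, with no restriction on the memory of strategies. Deciding the winner is coNP-complete when the initial credit is unknown and 2EXPTIME-complete when it is given. Both problems take pseudo-polynomial time for a fixed number of dimensions and priorities. A special case answers an open question on multidimensional mean-payoff parity games. We also compute the set of all mean-payoff thresholds that a given credit can assure. In particular, optimal values are rational and computable, although their size has no primitive recursive bound.

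## 1 Introduction

Synthesis under quantitative requirements is modelled by two-player games on graphs with vector weights. Player 1 is the controller and player 2 is its environment. In an *energy* dimension the weights are changes to a resource, such as a battery or a buffer, and the level of the resource must stay non-negative. In a *mean-payoff* dimension the weights are rewards, and their long-run average must meet a threshold.

A natural specification has both kinds of dimensions: for example, keep two batteries charged while maintaining a certain throughput. For finite-memory controllers the distinction is immaterial, because a non-strict mean-payoff condition can then be read as an energy condition [6, 20]. For general controllers the two kinds conflict. A multidimensional mean-payoff objective is met by repeating different behaviours for longer and longer periods. An energy objective forbids this, unless the controller can save up for these periods, and the environment has a say in which resources can be saved.

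Bruyère, Hautem, Randour and Raskin [5] solved games with one energy dimension and one mean-payoff dimension, when player 1 may choose the initial credit. To our knowledge, decidability was open for several dimensions of each kind. Even without energy dimensions, the decidability and complexity of multidimensional mean-payoff *parity* games under arbitrary strategies were recently listed as open [15, Open Problem 7.4].

**Our contribution.** We consider all conjunctions of energy, mean-payoff and Streett conditions, the last of which include parity conditions. Every mean-payoff condition may be lim-inf or lim-sup, and strict or non-strict.

1. With unknown initial credit, deciding the winner is coNP-complete, and player 2 needs no memory (Theorem 1).
2. With a given initial credit, deciding the winner is 2EXPTIME-complete (Theorem 2). Both problems take pseudo-polynomial time when the number of dimensions and Streett pairs is fixed.
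3. The thresholds that can be assured with a given credit form a computable finite Boolean combination of rational half-spaces (Theorem 3).

The restriction to conjunctions cannot simply be dropped, since Boolean combinations of mean-payoff conditions are already undecidable [19].

Our starting point is Velner's scheme for lifting a one-player solution to two players [18]. It describes the answer to each memoryless opponent through the convex hull of cycle averages, and then splices these answers into a single strategy. In [18] each answer is one cycle and the result has finite memory. Here an answer needs several cycles and infinite memory. Moreover, splicing the answers directly would add up exponentially many initial credits. Our main technical step is to splice them in an auxiliary pure energy game, the *bank game*, in which the opponent dictates which side of the convex hull is to be used. Infinite memory is introduced only afterwards, and it costs no further credit.

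**Related work.** The complexity of multidimensional energy games was determined in [3, 9, 10, 20], and parity conditions were added in [1, 6, 8]. Multidimensional mean-payoff games were solved in [20], and their achievable thresholds were studied in [4].

We borrow several tools. The splitting of a play among memoryless opponents, which underlies [18], goes back to Kopczyński [12]. His theorem already gives memoryless strategies for player 2 when there are only lim-inf and parity conditions. Half-spaces chosen by the opponent appear in [7, 8, 10], and our rule for choosing them is Blackwell's [2]. Parity conditions were encoded by energy dimensions in [6]. Our one-player arguments adapt those of [13, 17]. In Section 5 we use the induction on dimensions of [3, 10] and a Karp–Miller construction [11] in the spirit of [1].

**Structure of the paper.** Section 2 contains the definitions and the one-player solution. Section 3 analyses the bank game. Section 4 treats unknown credit, and Section 5 treats given credit. Two linear-programming proofs are placed in the appendix.

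## 2 Games with Energy and Mean-Payoff Objectives

### 2.1 Games on graphs

**Game graphs.** A game graph $G=(V_1\cup V_2,E,w)$ is a finite directed graph, possibly with parallel edges, in which every vertex has an outgoing edge. At a vertex of $V_i$ the next edge is chosen by player $i$, and the resulting infinite path is a *play*. Strategies may depend on the whole history. For a memoryless player-2 strategy $\tau$, the graph $G^\tau$ retains at each vertex of $V_2$ only the edge chosen by $\tau$. A set of vertices $U$ is a *subgame* if player 2 has no edge leaving $U$ and every player-1 vertex of $U$ has an edge into $U$.

The weight function is $w:E\to\mathbb Z^D$. For a finite path $\pi$, we write $w(\pi)$ for the sum of its weights and $\mathit{Avg}(\pi)=w(\pi)/|\pi|$. A *closed walk* is a non-empty cyclic path, not necessarily simple.

**Objectives.** The dimensions are partitioned as $D=D_E\cup D_{\inf}\cup D_{\sup}$. Those in $D_E$ are *energy dimensions*. The others are *payoff dimensions*, and some of these are marked *strict*. We are also given *Streett pairs* $(R_s,F_s)$, $s\in S$, of sets of edges. A play satisfies $\Phi$ if the following hold.

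- For $j\in D_{\inf}$ (respectively $D_{\sup}$), the lim-inf (respectively lim-sup) of the prefix averages in dimension $j$ is $\ge0$, and is $>0$ if $j$ is strict.
- For $s\in S$, if the play uses $R_s$ infinitely often, then it uses $F_s$ infinitely often.

The condition $\Phi$ is prefix-independent. A rational threshold $a/b$ with $b>0$ is reduced to $0$ by replacing $w_j$ with $bw_j-a$.

Player 1 *wins from $v$ with credit* $c\in\mathbb N^{D_E}$ if he can assure both $\Phi$ and $c_i+w_i(\pi)\ge0$ for every prefix $\pi$ and every $i\in D_E$. The *given credit problem* asks whether this is the case. A vertex is *winning* if he wins from it with some credit, and the *unknown credit problem* asks whether a vertex is winning.

**Size parameters.** Numbers are written in binary. We put $n=|E|$, $d=|D_E|$ and $m=|D|+|S|$, and we let $W\ge1$ bound the absolute values of the weights. A quantity is *moderate* if it is at most $(2nW)^{p(m)}$ for a polynomial $p$ that does not depend on the game.

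We use the following results on *pure energy games*, in which $D=D_E$ and $S=\emptyset$.

**Fact 1.** *In pure energy games:*

- *(a) A vertex $v$ is winning iff, for every memoryless $\tau$, a closed walk of non-negative weight vector is reachable from $v$ in $G^\tau$* [20].
- *(b) The winning vertices can be computed in moderate time, and from each of them player 1 wins with a moderate credit* [10].
- *(c) The given credit problem is 2EXPTIME-hard* [9, 10].

**Example 1.** Player 1 owns two vertices $p$ and $q$. There are two energy dimensions and one payoff dimension. A loop at $p$ has weight $(-1,1;0)$, a loop at $q$ has weight $(1,-1;0)$, and the two edges between $p$ and $q$ have weight $(0,0;-1)$.

If the two credits sum to $N$, then at most $N$ loops fit between consecutive crossings, and the best mean payoff is $-1/(N+1)$. So no credit assures the threshold $0$, although every negative threshold is assured by some credit.

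Now add a loop of weight $(1,0;-1)$ at $p$. Then player 1 wins from $p$ with credit $(0,0)$. In his $k$-th tour he takes the new loop once and each old loop $k$ times. Finite memory does not suffice, because a periodic play with mean payoff $0$ would repeat a single old loop forever.

### 2.2 One-player game solution

Different lim-sup conditions may be met at different times. We therefore let $\mathcal A$ consist of the sets $D_E\cup D_{\inf}\cup\{j\}$ for $j\in D_{\sup}$. If $D_{\sup}=\emptyset$, its only member is $D_E\cup D_{\inf}$.

**Definition 1 (Witness).** A *witness* consists of a closed walk $\Pi$ and, for each $A\in\mathcal A$, a non-empty finite list $\mathcal C_A$ of closed walks, such that:

- **(W1)** $w_i(\Pi)\ge0$ for all $i\in D_E$, and if $\Pi$ meets $R_s$ then it meets $F_s$.
- **(W2)** Each $\pi\in\mathcal C_A$ uses only edges of $\Pi$, and $w_i(\pi)=0$ for every $i\in D_E$ with $w_i(\Pi)=0$.
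- **(W3)** For all $j\in A$ we have $\sum_{\pi\in\mathcal C_A}w_j(\pi)\ge0$, with strict inequality if $j$ is strict.

Its *size* is the maximum of $|\Pi|$ and the total lengths of the lists. It is *reachable* from $v$ if $\Pi$ is.

Condition (W3) says that the convex hull of the cycle averages meets the target region. Condition (W2) says that a single cycle may change only those resources that $\Pi$ replenishes.

**Lemma 1.** *If an infinite path from $v$ satisfies $\Phi$ and its energy levels are bounded below, then a witness is reachable from $v$.*

*Proof.* Pass to a suffix in which every edge that occurs does so infinitely often. Let $I\subseteq D_E$ be the set of dimensions whose levels are unbounded, and let $J=D_E\setminus I$.

Choose infinitely many positions at one vertex so that all edges of the suffix occur between any two of them. By Dickson's lemma, two of these positions enclose a closed walk with non-negative energy weights. For $i\in I$, choose positions at one vertex along which level $i$ strictly increases. Dickson's lemma gives a closed walk with non-negative energy weights that is positive in dimension $i$. Splice all these walks into one closed walk $\Pi$. It satisfies (W1), and $w_i(\Pi)=0$ is possible only for $i\in J$.

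Fix $A\in\mathcal A$. Choose longer and longer prefixes whose averages converge to a vector $z$, and which attain the lim-sup in the lim-sup dimension of $A$, if there is one. Then $z_j\ge0$ for $j\in A$, and $z_j>0$ for strict $j\in A$.

The pair formed by the current vertex and the levels in $J$ takes finitely many values. Decompose each prefix into simple cycles on these pairs and a remainder of bounded length. The cycles project to finitely many closed walks, all of weight $0$ on $J$, and $z$ lies in the convex hull of their averages. Hence a non-zero, non-negative real combination of their weights satisfies the inequalities of (W3). A solvable system of strict and non-strict rational linear inequalities has a rational solution. Clearing denominators gives the multiplicities of a list $\mathcal C_A$. ∎

The next two lemmas are proved in the appendix. The *sign* of a vector is taken coordinatewise in $\{-,0,+\}$.

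**Lemma 2.** *There is a moderate integer $L=L(n,W,m)\ge n$ with the following properties.*

- *(a) Any closed walks $\pi_1,\dots,\pi_r$ with $r\le m+1$ can be replaced by closed walks of total length at most $L$. The replacement preserves the edge set of each walk, the sign of each $w(\pi_k)$, and the sign of $\sum_k w(\pi_k)$.*
- *(b) If a witness is reachable from $v$, then so is a witness of size at most $L$.*

**Lemma 3.** *One can decide in polynomial time whether a witness is reachable from $v$.*

### 2.3 Informal overview of the solution for two-player games

By Lemma 1, a winning vertex has a witness against every memoryless opponent. We want to prove the converse, and to do so with a moderate credit.

To this end we give player 1 access to a bank. After traversing a cycle he may transfer its weight to the bank, depositing in some dimensions and withdrawing in others. The bank accepts only transfers from a half-space of its choice. It may also *interrupt*, in order to change the half-space or to refuse a withdrawal of energy. For each interruption it pays a compensation in the payoff dimensions.

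A witness copes with any behaviour of the bank. Every permitted half-space contains the weight of one of its cycles, and a refused withdrawal is recovered by running around $\Pi$ at the expense of the compensation. So player 1 wins even when player 2 runs the bank. This is a pure energy game, to which Fact 1(b) applies.

In the real game player 1 runs the bank himself. He can keep it solvent while interrupting with vanishing frequency, and then the fictitious compensations do not affect any mean payoff.

## 3 The Bank Game

Let $L$ be as in Lemma 2. Put $\hat w_j=Lw_j-1$ in the strict dimensions and $\hat w_j=w_j$ in all others. A witness of size at most $L$ satisfies
$$\sum_{\pi\in\mathcal C_A}\hat w_j(\pi)\ge0\qquad(A\in\mathcal A,\ j\in A).\tag{1}$$
Conversely, if a lim-inf or lim-sup average of $\hat w_j$ is non-negative, then the corresponding condition on $w_j$ holds.

Let $M=2L^2W$, which bounds $|\hat w_j(\pi)|$ for paths of length at most $L$. Let $X=\{-M,\dots,M\}^D$. A *mode* is a set
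$$K_\lambda=\{x\in X:\lambda\cdot x\ge0\},$$
where $\lambda\in\mathbb R_{\ge0}^D$ has its support inside some $A\in\mathcal A$. Every mode contains $0$, and $X=K_0$ is a mode.

The set $K_\lambda$ depends only on the face containing $\lambda$ in the arrangement of the hyperplanes $x^\perp$, $x\in X\setminus\{0\}$. This arrangement has at most $(2|X|+1)^m$ faces. They can be listed by adding one hyperplane at a time and solving linear programs. Hence the modes can be listed in moderate time.

**Definition 2 (Bank game).** For $T\in\mathbb N$, the game $\mathcal B_T$ is a pure energy game with dimensions $D\cup S$. Its *positions* are the pairs $(v,K)$ of a vertex and a mode. A *round* has three moves.

1. The owner of $v$ chooses an edge $e$ from $v$ to some $v'$.
2. Player 1 chooses a *request* $x\in K$.
3. Player 2 either *accepts* and moves to $(v',K)$, or *interrupts* and moves to $(v',K')$ for any mode $K'$.

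The first two moves have weight $0$. The third has the following weight, where $[\cdot]$ is an indicator.

| Dimension | Accept | Interrupt |
|---|---|---|
| energy $i$ | $w_i(e)-x_i$ | $w_i(e)-\max(x_i,0)$ |
| payoff $j$ | $\hat w_j(e)-x_j$ | $\hat w_j(e)-x_j+T$ |
| Streett $s$ | $T[e\in F_s]$ | $T[e\in F_s]-[e\in R_s]$ |

The graph of $\mathcal B_T$ has moderate size and does not depend on $T$.

To combine witnesses we use the splitting argument of [12, 18]. We state it as a property of plays, so that the parts can also react to the bank.

**Lemma 4.** *In every game graph, the edges of a play can be assigned online to memoryless player-2 strategies so that:*

- *(i) the edges assigned to $\tau$, taken in order, form a path in $G^\tau$;*
- *(ii) at a player-1 vertex, the strategy that receives the next edge is known before the edge is chosen.*

*Proof.* We use induction on the number of player-2 vertices with several outgoing edges. If there are none, there is only one $\tau$.

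Otherwise let $u$ be such a vertex, with edges $e_1,\dots,e_r$, and let $G_k$ retain only $e_k$ at $u$. Cut the play at its visits to $u$. Give the portion before the first visit to $G_1$, and give each portion that begins with $e_k$ to $G_k$. Completed portions end at $u$ and later portions start at $u$, so $G_k$ receives a path. Apply the induction hypothesis to each of these paths. Property (ii) is preserved, because $k$ changes only at $u$. ∎

Call a subgame $U$ *good* if, for every memoryless player-2 strategy $\tau$ in $G|_U$, a witness is reachable in $(G|_U)^\tau$ from every vertex of $U$.

**Lemma 5.** *If $U$ is good, then for some $T$ all positions $(v,K)$ with $v\in U$ are winning in $\mathcal B_T$.*

*Proof.* Let $\Theta$ be the set of memoryless player-2 strategies in $G|_U$. Put $\ell=(M+3)L$ and $T=4M\ell|\Theta|$.

*The strategy.* Player 1 stays in $U$ and applies Lemma 4 to the underlying play of $G|_U$. The rounds assigned to $\tau$ form the *thread* of $\tau$. By (i) and (ii), he can steer each thread along any path of $(G|_U)^\tau$.

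When a thread starts, it fixes a witness of size at most $L$ that is reachable from its first vertex. By (1), for every mode $K$ some walk $\pi$ in the lists of this witness has $\hat w(\pi)\in K$.

The thread works in *stages*. The *period* of a stage consists of all rounds of the game, in any thread, after the end of the preceding stage and up to the last round of this stage. The first period starts with the first round of the thread. A stage is *disturbed* if there is an interruption in its period. A stage has two parts.

- *Refill.* This part is executed only in the first stage and in the stages that follow a disturbed one. The thread selects a listed walk $\pi$ whose weight $\hat w(\pi)$ lies in the mode at the start of the period. In the first stage it takes a simple path to $\Pi$, and in later stages it resumes $\Pi$ where it left it. It makes $M$ full laps of $\Pi$ and continues along $\Pi$ to the first vertex of $\pi$.
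- *Work.* The thread traverses the selected walk $\pi$ once. With the last edge it requests $\hat w(\pi)$ if the current mode allows this, and $0$ otherwise.

All other requests are $0$. A stage has at most $\ell$ rounds of its own.

In an undisturbed stage the mode has not changed since $\pi$ was selected. The request $\hat w(\pi)$ is therefore made and accepted, and the work part has total weight $0$ in every dimension of $D$. We now consider one thread at a time when it has completed $k$ disturbed stages. It has then completed at least $k$ refills.

*Energy dimensions.* The work part of a disturbed stage has weight $0$, $w_i(\pi)$ or $\min(w_i(\pi),0)$. This is at least $-M$, and by (W2) it is $0$ if $w_i(\Pi)=0$. The refills together form a simple path followed by at least $kM$ laps of $\Pi$ and a partial lap. Their weight is at least $kMw_i(\Pi)-2M$. An unfinished work part loses at most $M$. So the total weight of the thread is at least $-3M$.

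*Streett dimensions.* If $\Pi$ avoids $R_s$, the thread is charged only on its initial simple path. Otherwise $\Pi$ meets $F_s$, and each refill earns at least $T\ge\ell$. Charges occur only in disturbed stages, and amount to at most $\ell$ in each. In both cases the total weight of the thread is at least $-\ell$.

*Payoff dimensions.* First ignore the compensations $T$. A stage loses at most $2M\ell$. It can lose only if it is disturbed, has a refill, or is unfinished, and there are at most $2k+2$ such stages. The periods of a thread are disjoint, so $k$ is at most the number $N$ of interruptions so far. All threads together thus lose at most $4M\ell|\Theta|(N+1)=T(N+1)$. The compensations add $TN$, so the total is at least $-T$.

There are finitely many threads, so all dimensions are bounded below, uniformly over all plays. ∎

This value of $T$ is exponential in the size of the graph. The next lemma reduces it.

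**Lemma 6.** *There is a moderate $T_0$ such that every position that is winning in some $\mathcal B_T$ is winning in $\mathcal B_{T_0}$.*

*Proof.* The weight function of $\mathcal B_T$ has the form $w^0+Tw^1$, where $w^1$ has entries in $\{0,1\}$. Let $W'\ge 1$ be a moderate bound on $w^0$, let $L'$ be the bound of Lemma 2 for this graph with weights $w^0$, and put $T_0=L'W'$. This number is moderate.

Take a position that is winning in $\mathcal B_T$, and fix a memoryless player-2 strategy in the bank game. By Fact 1(a), some reachable closed walk is non-negative for $w^0+Tw^1$. Shorten it by Lemma 2(a), applied to $w^0$.

In a dimension where $w^1$ vanishes on its edges, its $w^0$-weight was non-negative and remains so. In every other dimension, its weight in $\mathcal B_{T_0}$ is at least $T_0-L'W'=0$. Fact 1(a) completes the proof. ∎

We now return from the bank game to $G$.

**Lemma 7.** *If player 1 wins $\mathcal B_T$ from $(v,X)$ with credit $c$, then he wins $G$ from $v$ with credit $(c_i)_{i\in D_E}$.*

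*Proof.* Player 1 simulates his winning strategy and makes the third move of every round himself. Let $e_t$ and $x_t$ be the edge and the request of round $t$. Let $y_t=x_1+\dots+x_t$, with $y_0=0$.

*The schedule.* Divide time into *epochs*, where epoch $k$ consists of $k$ *blocks* of $k$ rounds. Each epoch uses a set $A\in\mathcal A$. This set is constant on each range of epochs $h!\le k<(h+1)!$, and it cycles through $\mathcal A$ as $h$ grows.

At the start of a block, let $z$ be the sum of the requests made so far in the epoch, with the coordinates outside $A$ set to $0$. The mode of the block is $K_\lambda$ for $\lambda=z^-=\max(-z,0)$. Player 1 interrupts round $t$ exactly when one of the following holds.

- (a) The round ends a block.
- (b) For some $i\in D_E$ we have $y_{t,i}<\min_{t'<t}y_{t',i}$.
- (c) For some $s$ we have $e_t\in R_s$, and the number of uses of $R_s$ so far is a perfect square.

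In case (a) he installs the mode of the next block. Otherwise he keeps the current mode.

*The requests.* Let $u$ be the sum of the requests in a block of epoch $k$, with the coordinates outside $A$ set to $0$. The choice of mode gives $z^-\cdot u\ge0$. In the Euclidean norm,
$$\|(z+u)^-\|^2\le\|z^--u\|^2\le\|z^-\|^2+mk^2M^2.$$
So in each dimension of $A$, the requests of epoch $k$ sum to at least $-\sqrt m\,Mk^{3/2}$.

The first $k$ epochs have $\Theta(k^3)$ rounds, and an unfinished epoch changes $y_t$ by $O(k^2)$. At the end of a range of epochs, all earlier ranges account for a vanishing fraction of the time. It follows that
$$\liminf_t \frac{y_{t,j}}t\ge0\quad(j\in D_E\cup D_{\inf}),\qquad \limsup_t \frac{y_{t,j}}t\ge0\quad(j\in D_{\sup}).\tag{2}$$

*The interruptions.* Let $N_t$ count the interruptions up to round $t$. Rules (a) and (c) contribute $O(t^{2/3})$ and $O(t^{1/2})$. Each use of rule (b) lowers the running minimum of some $y_{\cdot,i}$ by at least $1$, and by (2) these minima are $o(t)$ in absolute value. Hence $N_t=o(t)$.

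*Energy conditions.* Let $b_{t,i}$ be the total amount that the bank has actually subtracted in dimension $i\in D_E$. A round contributes $x_{t,i}$ if it is accepted and $\max(x_{t,i},0)$ otherwise. We claim that
$$b_{t,i}\ \ge\ y_{t,i}-\min_{t'\le t}y_{t',i}\ \ge\ 0.$$
If round $t$ sets no new minimum in dimension $i$, the middle term changes by $x_{t,i}$, and $b_{t,i}$ changes by at least as much. If it sets a new minimum, the middle term becomes $0$, and $b_{t,i}$ does not decrease because the round is interrupted. This proves the claim by induction. The energy level in $G$ equals the level in $\mathcal B_T$ plus $b_{t,i}$, so it is non-negative.

*Mean-payoff conditions.* Since the level of a payoff dimension $j$ in $\mathcal B_T$ is non-negative,
$$\hat w_j(e_1\cdots e_t)\ge y_{t,j}-TN_t-c_j.$$
The conditions follow from (2) and $N_t=o(t)$.

*Streett conditions.* If $R_s$ is used infinitely often, rule (c) charges dimension $s$ infinitely often. Its level stays non-negative, so $F_s$ is used infinitely often. ∎

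## 4 Solution for Games with Unknown Initial Credit

**Lemma 8.** *For a vertex $v$ the following are equivalent.*

1. *The vertex $v$ is winning in $G$.*
2. *For every memoryless player-2 strategy $\tau$, a witness is reachable from $v$ in $G^\tau$.*
3. *The position $(v,X)$ is winning in $\mathcal B_{T_0}$.*

*Proof.* Lemma 1 shows that 1 implies 2, and Lemma 7 shows that 3 implies 1. Assume 2. By Lemmas 5 and 6, it suffices to find a good subgame that contains $v$.

Start with $U=V_1\cup V_2$. While $U$ is not good, choose a memoryless $\tau$ that shows this. Let $Z\ne\emptyset$ be the set of vertices that reach no witness in $(G|_U)^\tau$. No edge of that graph leaves $Z$. Remove from $U$ the player-2 attractor of $Z$, that is, the vertices from which player 2 can force a visit to $Z$ in $G|_U$. Call the removed set a *layer*. What remains is again a subgame, so the process ends with a good subgame, possibly empty.

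Define a memoryless strategy $\tau^*$ on each layer by following the corresponding $\tau$ on $Z$ and an attractor strategy elsewhere. Extend it arbitrarily to the other vertices. An edge of $G^{\tau^*}$ that starts in a layer ends in the same layer or an earlier one. Within a layer, it either stays in $Z$ or decreases the attractor rank.

Consequently, every closed walk of $G^{\tau^*}$ that is reachable from a removed vertex lies inside one of the sets $Z$. These sets contain no witness. By 2, the vertex $v$ was not removed. ∎

**Theorem 1.** *The unknown credit problem is coNP-complete. The winning vertices can be computed in moderate time, and from each of them player 1 wins with a moderate credit. From every other vertex, player 2 has a memoryless strategy that wins against all credits.*

*Proof.* If $v$ is not winning, Lemma 8 gives a memoryless $\tau$ with no reachable witness. By Lemma 1, this $\tau$ wins against all credits. By Lemma 3, it can be verified in polynomial time, so the problem is in coNP. Hardness holds already for games with only lim-inf dimensions [20].

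The game $\mathcal B_{T_0}$ has $m$ dimensions and moderate size and weights, and it can be built in moderate time. The bounds on time and credit follow from Fact 1(b) and Lemmas 7 and 8. ∎

Taking $D_E=\emptyset$ shows that multidimensional mean-payoff parity games under arbitrary strategies are coNP-complete. This answers the question in [15].

## 5 Games with a Given Initial Credit

A *configuration* is a pair $(v,c)$ with $c\in(\mathbb N\cup\{\omega\})^{D_E}$. It is *winning* if player 1 wins from $v$ for some replacement of the entries $\omega$ by integers. The winning configurations are upward closed. Since $\Phi$ is prefix-independent, a winning strategy visits only winning configurations.

We use two kinds of sink vertices, each with a single loop that belongs to no Streett set. The loop of a *winning sink* has weight $1$ in all dimensions, and that of a *losing sink* has weight $-1$ in all dimensions.

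### 5.1 Boolean analysis

**Lemma 9.** *There are a polynomial $p$ and integers $B_0\le\dots\le B_d\le(2nW)^{p(m)^{d+1}}$ with the following property. If $(v,c)$ is winning and has at most $k$ finite entries, then $(v,\min(c,B_k))$ is winning, where the minimum is coordinatewise.*

*Proof.* Theorem 1 provides a moderate $B_0\ge2nW$. Suppose that $B_k$ is defined, and let $c$ be finite exactly on a set $C$ of $k+1$ dimensions.

Suppose first that $c_i\ge B_k$ for some $i\in C$. Let $c'$ be $c$ with entry $i$ replaced by $\omega$. Then $\min(c',B_k)=\min(c,B_k)\le c\le c'$. By the induction hypothesis,
$$(v,c)\text{ is winning}\iff(v,c')\text{ is winning}\iff(v,\min(c,B_k))\text{ is winning}.\tag{3}$$

For the other configurations we build a game graph $G_C$. Its vertices are the two sinks and the configurations that are below $B_k$ on $C$ and equal to $\omega$ elsewhere. The edges of $G$ act on configurations by adding their energy weights, and they keep their weights and Streett sets. An edge that produces a negative entry is redirected to the losing sink. Any other edge that produces an entry $\ge B_k$ in $C$ is redirected to the winning or losing sink, according to the status of the resulting configuration.

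If a vertex of $G_C$ is a winning configuration of $G$, then it is a winning vertex of $G_C$, by the same strategy.

Conversely, Theorem 1 gives a bound $P$, moderate with respect to $G_C$, such that credit $P$ in every dimension suffices at all winning vertices of $G_C$. From such a vertex, let player 1 follow his $G_C$-strategy in $G$, with credit $P+B_k$ outside $C$. The levels in $C$ stay non-negative because he avoids the losing sink. The other levels stay at least $B_k$. If he reaches the winning sink, then by (3) his actual configuration is winning, and he switches to a winning strategy for it. Otherwise the play satisfies $\Phi$.

So we may take $B_{k+1}=P+B_k$. The graph $G_C$ has at most $nB_k^d+2$ edges. Hence $\log B_{k+1}\le p(m)\log B_k$ for a suitable polynomial $p$, and the bound follows. ∎

**Theorem 2.** *The given credit problem is 2EXPTIME-complete. For some polynomial $p$, the minimal winning credits of all vertices can be computed in time $(2nW)^{p(m)^{d+1}}$, which is pseudo-polynomial for fixed $m$.*

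*Proof.* Use Theorem 1 to solve $G$, and then the games $G_C$ in order of increasing $|C|$. The proof of Lemma 9 determines the status of each configuration: either it is a vertex of some $G_C$, or (3) reduces it to a configuration with fewer finite entries. In particular, each $G_C$ can be constructed from the games solved before it.

All minimal winning credits lie in $\{0,\dots,B_d\}^d$, so we find them within the stated time. A given credit is then compared with them. Hardness is Fact 1(c). ∎

**Remark 1.** The problem stays in 2EXPTIME if an LTL formula is added to the objective. Take the product with a deterministic parity automaton that has doubly exponentially many states and exponentially many priorities [16]. Both $\log n$ and $p(m)^{d+1}$ are then singly exponential in the input.

### 5.2 Quantitative analysis

We now let the thresholds of the payoff dimensions vary. The bounds of Lemma 9 depend on the thresholds, and Example 1 shows that this is unavoidable. We therefore need a reduction that is independent of them.

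**Lemma 10.** *From $G$ and $(v,c)$ one can compute a game graph $H$ with a vertex $r$ such that, for all rational thresholds, $(v,c)$ is winning in $G$ iff $r$ is winning in $H$.*

*Proof.* We grow a tree whose nodes are labelled by configurations, starting from a root $r$ labelled $(v,c)$. For a node labelled $(u,a)$ and an edge $e$ from $u$ to $u'$, let $a'$ be $a$ plus the energy weight of $e$. We add a copy of $e$ by the first rule that applies. A node counts among its own ancestors.

1. If $a'$ has a negative entry, the copy leads to a losing sink.
2. If an ancestor is labelled $(u',a')$, the copy leads back to it.
3. Suppose that an ancestor is labelled $(u',b)$, where $b\le a'$ has the same entries $\omega$ as $a'$. Then the copy leads to a new child, whose label is $(u',a')$ with $\omega$ in all entries where $b_i<a'_i$. We call this edge *accelerating*, and the chosen ancestor its *anchor*.
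4. Otherwise the copy leads to a new child labelled $(u',a')$.

By the lemmas of Dickson and König the resulting graph $H$ is finite. Owners, weights and Streett sets are inherited from $G$.

When a play of $G$ is lifted to $H$, the labels dominate the actual energy levels. So a strategy that wins from $(v,c)$ avoids the sink and wins from $r$.

For the converse, call the root and the targets of accelerating edges *entry nodes*. We show, by induction on the number of finite entries, that the label of a winning entry node $x$ is a winning configuration. Let $C$ be its set of finite dimensions. Choose $Q$ so that credit $Q$ in every dimension suffices at all winning nodes of $H$. Choose it also so that $Q$ can replace $\omega$ in the labels of the winning entry nodes covered by the induction hypothesis.

Player 1 follows a winning strategy in $H$ from $x$. Whenever an accelerating edge is traversed, he moves his position in $H$ to its anchor and restarts with a winning strategy from there. This is possible: the anchor lies on the tree path from $x$ to the source of the edge, so it has already been visited, and all visited nodes are winning.

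On $C$, the actual levels equal the current label plus a non-negative surplus. Each restart adds $a'-b$ to this surplus. When some accelerating edge is traversed for the $(Q+1)$-st time, the surplus is at least $Q$ in every dimension that this edge changes to $\omega$. At that moment player 1 does not restart. The target of the edge is a winning entry node, and he switches to the strategy for its label.

There are at most $Q|E(H)|$ restarts, and each segment between them loses at most $Q$ in every dimension. So a credit of $Q(Q|E(H)|+2)$ outside $C$ keeps those levels at least $Q$ until the switch. If the switch never occurs, a suffix of the play follows a winning strategy of $H$, and the play satisfies $\Phi$. ∎

**Theorem 3.** *For a given configuration, the set of rational threshold vectors that player 1 can assure is a computable finite Boolean combination of rational half-spaces. With one payoff dimension, the supremum of this set, if the set is non-empty, is rational and computable, and it is decidable whether it is attained. The length of this number has no primitive recursive bound in the size of the input.*

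*Proof.* By Lemmas 8 and 10, a threshold vector $\nu$ can be assured iff each of the finitely many graphs $H^\tau$ has a reachable witness for $\nu$.

As in the proof of Lemma 2(b), each list may be assumed to have at most $m+1$ walks. There are finitely many choices for the edge sets of the walks and for the sign of the energy weight of $\Pi$. Fix such a choice, and represent each walk by a rational circulation with the prescribed strongly connected support. Normalise each list to total length $1$. Then (W3) compares the total weight of the list with $\nu$, and all conditions are linear in the circulations and $\nu$. Fourier–Motzkin elimination gives the first assertion, and the second follows from it.

For the last assertion we use the bounded Petri nets of Mayr and Meyer [14]. They have size polynomial in $k$, and the maximal content $N$ of a designated place grows at the Ackermann rate in $k$. Model such a net as a one-player game with an energy dimension for each place. Each transition is a two-edge cycle through a central vertex, which first consumes and then produces tokens. Give all these edges payoff $-1$.

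Add an exit from the central vertex to the first graph of Example 1, acting on the designated place and on a fresh dimension with credit $0$. The optimal mean payoff is $-1/(N+1)$. ∎

## 6 Discussion and Future Work

Adding mean-payoff and parity conditions to multidimensional energy games changes the strategies considerably, since player 1 may now need infinite memory and unbounded reserves. It does not change the complexity class of either decision problem. The reason is that one convex-hull witness per memoryless opponent suffices, and the unbounded part of the strategy can be confined to the schedule of Lemma 7.

Theorems 2 and 3 also separate the boolean and the quantitative analysis. A threshold can be tested in doubly exponential time, and so the optimal value can be approximated by binary search. The exact value may nevertheless be too long to write down in primitive recursive time.

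We have made no attempt to optimise the polynomials in our exponents. We also leave open the exact complexity of deciding whether a threshold can be approached arbitrarily closely with a given credit, which is decidable by Theorem 3. A further direction is to extend the bank game to stochastic games.

## A Proof of Lemma 2

A *circulation* is a non-negative rational labelling of the edges with equal inflow and outflow at every vertex. Weights extend linearly to circulations. By Euler's theorem, a non-zero integer circulation with strongly connected support is the edge multiset of a closed walk.

Put $q=(m+2)^2$ and $L=q\cdot q!\,(n^2W)^{q+1}$.

(a) Decompose $\pi_k$ into simple cycles, and let $z_k$ be the sum of at most $n$ of them that together cover its edges. As a circulation,
$$\pi_k=a_kz_k+\sum_\gamma b_{k,\gamma}\,\gamma,$$
where $a_k=1$, $b_{k,\gamma}\ge0$, and $\gamma$ ranges over the simple cycles on the edges of $\pi_k$.

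Regard the $a_k$ and $b_{k,\gamma}$ as non-negative unknowns. Require $a_k\ge1$. Require also that each coordinate of each $w(\pi_k)$, and of their sum, be $\ge1$, $=0$ or $\le-1$, according to its original sign. These are at most $q$ constraints, with coefficients of absolute value at most $n^2W$.

The system is feasible, so it has a basic solution with at most $q$ non-zero unknowns. By Cramer's rule, some positive integer multiple of this solution is integral with entries at most $q!(n^2W)^q$. The multiple is again a solution. Since $a_k\ge1$, the $k$-th circulation has the same support as $\pi_k$, so it is a closed walk. The total length is at most $q\cdot n^2\cdot q!(n^2W)^q\le L$.

(b) Consider a list $\mathcal C_A$. By Carathéodory's theorem for cones, the non-zero vector $\sum_{\pi\in\mathcal C_A}(w(\pi),|\pi|)$ is a positive rational combination of at most $m+1$ of its summands. Clear denominators and replace each selected walk by the corresponding power. This gives a non-empty list of at most $m+1$ walks that satisfies (W2) and (W3). Now apply (a) to each list, and separately to $\Pi$. Conditions (W1)–(W3) depend only on the edge sets and signs that (a) preserves. ∎

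## B Proof of Lemma 3

Delete the edges that are not reachable from $v$. Below, a *component* is a strongly connected component of the current graph that contains an edge.

**Finding $\Pi$.** Repeat the following deletions until none applies.

- Delete the edges that lie in no component.
- In a component without an edge of $F_s$, delete the edges of $R_s$.
- In each component, delete the edges that are used by no circulation on that component with non-negative energy weights.

This takes polynomially many linear programs. A closed walk that satisfies (W1) never loses an edge.

Let $Y$ be a final component. The circulations on $Y$ with non-negative energy weights are closed under addition. Hence one of them has full support and is positive in every energy dimension in which any of them is positive. A multiple of it is a closed walk $\Pi_Y$ that satisfies (W1). We compute $J_Y=\{i\in D_E:w_i(\Pi_Y)=0\}$ by linear programming. In any witness inside $Y$, replacing $\Pi$ by $\Pi_Y$ only weakens (W2). So we may assume that $\Pi=\Pi_Y$ for some $Y$.

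**Finding $\mathcal C_A$.** Fix $Y$ and $A$, and start from the graph $Y$. Call a circulation on the current graph *admissible* if it satisfies two conditions: its restriction to each component has weight $0$ on $J_Y$, and its total weight is non-negative on $A$. Delete the edges that are used by no admissible circulation, recompute the components, and repeat until nothing changes.

Each walk of a valid list lies in one component. So the sum of a valid list remains admissible throughout, and its edges survive. If a valid list exists, then in the end some edge remains, and for each strict $j\in A$ some admissible circulation is positive in dimension $j$.

Conversely, suppose that these two conditions hold. A sum of admissible circulations then has full support and is positive in all strict dimensions of $A$. Scale it to be integral. Its restrictions to the components are closed walks, and they form a list that satisfies (W2) and (W3).

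Both conditions are checked by linear programming. A reachable witness exists iff, for some $Y$, they hold for every $A\in\mathcal A$. ∎
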